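\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cons}[thm]{Construction}
\newtheorem*{convs}{Conventions}
\newtheorem*{org}{Organization}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cp}{\overline{\mathbb{CP}}{}^2}

\begin{document}

\title{Instanton Floer homology, tangles, and blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
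Li and Ye bounded the framed instanton homology of a rational homology sphere, and the instanton knot homology of any knot in it, by the sutured instanton homology of a handlebody built from a Heegaard diagram. This paper gives a short proof of their theorem and of the dimension inequality for tangles behind it. The proof uses Floer's exact triangle, the two simplest cases of the blow-up formula, and the Cayley--Hamilton theorem. It needs no surface gradings, contact gluing maps, or naturality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Floer \cite{Flo88,Flo90} built homology groups of closed $3$-manifolds out of instantons, and Kronheimer and Mrowka \cite{KM10} extended the theory to balanced sutured manifolds. Their invariant $SHI$ contains the framed instanton homology $I^\sharp(Y)$ and the instanton knot homology $KHI(Y,K)$ as special cases. It is expected to agree with the sutured Floer homology $SFH$ of Juh\'asz \cite{Juh06}.

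\begin{conj}[{\cite[Conjecture 7.24]{KM10}}]
Every balanced sutured manifold $(M,\ga)$ satisfies $SHI(M,\ga)\cong SFH(M,\ga)\otimes\C$.
\end{conj}

The right-hand side is computed from a Heegaard diagram, while no diagram appears in the definition of the left-hand side. The following theorem of Li and Ye connects instanton homology to such diagrams. Our purpose is to give it a simpler proof.

\begin{thm}[{\cite[Theorem 1.2]{LY20}}]\label{thm: main}
Suppose $K$ is a knot in a rational homology sphere $Y$, and $(\Sigma,\al,\be,z,w)$ is a doubly-pointed Heegaard diagram for $(Y,K)$. Let $(H,\ga)$ be the sutured handlebody obtained from this diagram by Construction \ref{cons: handlebody}. Then
\[
\dim_\C I^\sharp(-Y)\le \dim_\C KHI(-Y,K)\le \dim_\C SHI(-H,-\ga).
\]
\end{thm}

\begin{rem}
The minus signs are kept only to match \cite{LY20}. The proof below applies to both orientations.
\end{rem}

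Both inequalities come from drilling out arcs one at a time. We prove the required statement for arbitrary balanced sutured manifolds; the notation is explained in Definition \ref{defn: tangle}.

\begin{prop}[{\cite[Proposition 1.4]{LY20}}]\label{prop: tangle}
Suppose $T$ is a vertical arc in a balanced sutured manifold $(M,\ga)$, and $[T]=0\in H_1(M,\partial M;\Q)$. Then
\[
\dim_\C SHI(M,\ga)\le \dim_\C SHI(M_T,\ga_T).
\]
\end{prop}

We keep the outline of Li and Ye's argument. The complement of $T$ carries a sequence of sutures $\Ga_n$; write $f(n)$ for the dimension of the corresponding sutured instanton homology. One exact triangle bounds $f(n+1)-f(n)$ by $\dim_\C SHI(M_T,\ga_T)$. Another shows that this difference equals $\dim_\C SHI(M,\ga)$, provided that a certain map $G_n$ is zero. The difficulty is to prove that $G_n=0$ for large $n$.

In \cite[Section 3.2]{LY20}, this is done by grading all the groups with stabilizations of a rational Seifert surface for $T$, computing the grading shifts of two families of bypass maps, and showing that both families commute with the maps $G_n$. That argument relies on the naturality of $SHI$, the construction of surface gradings, the sutured decomposition theorem, the grading shifting theorem, and the functoriality of contact gluing maps. Li and Ye later dispensed with an auxiliary tangle used in their construction \cite{LY21a}. However, the later treatments known to us \cite{BLY20,LY21a,LY21b} still rest on graded bypass triangles.

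We use none of these tools. Instead, we choose a closure in which $G_n$ is induced by the trace of $n$-surgery on a rationally null-homologous knot, and we prove the following statement about closed manifolds.

\begin{prop}\label{prop: vanishing}
Suppose $J$ is a framed knot in a closed $3$-manifold $Y$, and $[J]=0\in H_1(Y;\Q)$. Let $W_n$ be the trace of $n$-surgery on $J$. Then there is an integer $n_1$ such that $I(W_n,\nu)=0$ for every $n\ge n_1$ and every $\nu$ that makes $(W_n,\nu)$ a cobordism between admissible pairs.
\end{prop}

The reason is that blow-ups of the $W_n$ all contain one fixed $3$-manifold. A single operator on its Floer homology satisfies a polynomial equation, and this is incompatible with the blow-up formula unless the map vanishes.

The ideas in this argument have earlier sources. Blowing up a surface until its square is zero, and then using relations in the Floer homology of a circle times the surface, is how Mu\~noz \cite{Mun01} proves adjunction inequalities for closed $4$-manifolds. We need only the existence of a relation, and not its form. Baldwin and Sivek \cite{BS23} control the maps of surgery traces by an adjunction inequality. Their result concerns framed instanton homology and assumes $b_1=0$, so it does not cover traces between closures. The surgery description in Lemma \ref{lem: surgery} reverses their description of contact $2$-handles \cite[Section 3.3]{BS16}, and Lemma \ref{lem: bypass} is a numerical form of their bypass exact triangle \cite{BS22}. We include direct proofs of both.

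\begin{convs}
Manifolds are smooth, compact and oriented, and $3$-manifolds are connected. Singular homology has $\Z$ coefficients unless others are shown. Floer groups are complex vector spaces, and from now on $\dim$ means $\dim_\C$. We write $N(\cdot)$ for an open tubular neighborhood, $Y(K)$ for $Y\setminus N(K)$, and $Y(1)$ for the complement of an open ball in $Y$.
\end{convs}

\begin{org}
Section \ref{sec: prelim} states the results that we quote. In Section \ref{sec: main}, we describe the handlebody (Subsection \ref{subsec: handlebody}), establish two estimates for $f(n+1)-f(n)$ (Subsection \ref{subsec: sutures}), prove Proposition \ref{prop: vanishing} (Subsection \ref{subsec: traces}), and deduce Proposition \ref{prop: tangle} and Theorem \ref{thm: main} (Subsection \ref{subsec: inequalities}). Section \ref{sec: remarks} comments on the scope of the argument.
\end{org}

\section{Instanton Floer homology and closures}\label{sec: prelim}

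\subsection{Cobordism maps}

A closed $3$-manifold $Y$ and a closed $1$-submanifold $\omega$ form an \textbf{admissible pair} if $\omega\cdot R$ is odd for some closed oriented surface $R\subset Y$. We use the following formal properties of the instanton Floer homology $I^\omega(Y)$; see \cite{Don02}, \cite[Section 7]{KM10} and \cite[Section 2]{BS23}.

\begin{enumerate}[({I}1)]
\item The space $I^\omega(Y)$ is finite-dimensional and carries commuting operators $\mu(\mathrm{pt})$ and $\mu(h)$ for $h\in H_2(Y)$. Up to an isomorphism respecting these operators, it depends only on $Y$ and $[\omega]\in H_1(Y;\Z_2)$.
\item A cobordism $(W,\nu)$ between admissible pairs gives maps $I(W,\nu;z)$ between their Floer groups. These are linear in $z\in\mathbb{A}(W)=\operatorname{Sym}H_2(W;\C)$ and defined up to an overall sign. The map $I(W,\nu)=I(W,\nu;1)$ intertwines the operators of classes that are homologous in $W$.
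\item If an admissible pair $(Y',\omega')$ cuts $(W,\nu)$ into cobordisms $(W',\nu')$ and $(W'',\nu'')$, then for $h\in H_2(Y')$ and $j\ge0$ we have
\[
I(W,\nu;h^j)=\pm I(W'',\nu'')\circ\mu(h)^j\circ I(W',\nu').
\]
\end{enumerate}

\begin{thm}[{\cite{Flo90}, \cite[Section 2]{Sca15}}]\label{thm: Floer}
Suppose $\omega\cdot R$ is odd and $J\subset Y$ is a framed knot disjoint from $\omega\cup R$. Let $Y_n$ be the result of $n$-surgery on $J$. For every $n\in\Z$ there is an exact triangle
\[
I^{\omega_0}(Y)\to I^{\omega_1}(Y_n)\to I^{\omega_2}(Y_{n+1})\to I^{\omega_0}(Y),
\]
where each $\omega_i$ is homologous to $\omega$ mod $2$. The maps are induced by the three $2$-handle cobordisms, with suitable choices of $\nu$. In particular, the first is induced by the trace $W_n$.
\end{thm}

\begin{rem}
In the usual statement, the core of one of the three filling solid tori is added to $\omega$, and any of the three may be chosen. One of the three slopes vanishes in $H_1(Y(J);\Z_2)$, and it is isotopic to the core in each of the other two fillings. Choosing one of those two gives the form above. This observation is from \cite[Section 2.2]{BS21}.
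\end{rem}

We also need the two lowest terms of the blow-up formula.

\begin{thm}[{\cite{MM92}, \cite{FS96}}]\label{thm: blowup}
Suppose $(W,\nu)$ is a cobordism between admissible pairs, and $e$ is the exceptional sphere in $\widehat W=W\#\cp$. For every $z\in\mathbb{A}(W)$,
\[
I(\widehat W,\nu+e;z)=0\qquad\text{and}\qquad I(\widehat W,\nu+e;ez)=\pm I(W,\nu;z).
\]
\end{thm}

\begin{rem}
The references state these identities for closed $4$-manifolds; compare \cite[Theorem 1.16]{BS23} for framed cobordism maps. Their proof is local and applies unchanged when there are admissible ends, as we now recall. Stretch the neck of the connected sum. The bundle on $\cp$ has $w_2\ne0$, so it has no flat connection. Its only instanton of least energy is an unobstructed reducible with stabilizer $S^1$. Instantons on $W$ are irreducible because the ends are admissible. Gluing the two raises the dimension by $2$, with gluing parameter in $SO(3)/S^1=S^2$, and each further unit of energy on $\cp$ or the neck costs $8$ more. Solutions counted by the first map would therefore converge to a moduli space on $W$, cut down by $z$, of negative dimension. So there are none. For the second map, each solution counted by $I(W,\nu;z)$ gives one sphere of gluing parameters, on which $\mu(e)$ has degree $\pm1$.
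\end{rem}

\subsection{Closures of sutured manifolds}

A \textbf{balanced sutured manifold} $(M,\ga)$ is a $3$-manifold $M$ with nonempty boundary, together with an oriented closed $1$-manifold $\ga$ that meets every component of $\partial M$ and divides $\partial M$ into surfaces $R_+(\ga)$ and $R_-(\ga)$ of equal Euler characteristic. These surfaces are oriented so that $\partial R_\pm(\ga)=\ga$, with $R_+(\ga)$ agreeing with $\partial M$ and $R_-(\ga)$ opposite to it.

Choose a connected \textbf{auxiliary surface} $F$ of positive genus with $\partial F\cong\ga$, and a point $t\in F$. Glue $F\times[-1,1]$ to $M$ along an annular neighborhood of $\ga$. The resulting manifold $\widetilde M$ has two boundary components
\[
\bar R_\pm=R_\pm(\ga)\cup (F\times\{\pm1\})
\]
of the same genus. Identify them by any orientation-preserving diffeomorphism $\varphi:\bar R_+\to\bar R_-$ with $\varphi(t,1)=(t,-1)$. This gives a closed manifold $Y$, a surface $R$ coming from $\bar R_\pm$, and a circle $\omega$ coming from $\{t\}\times[-1,1]$. The triple $(Y,R,\omega)$ is called a \textbf{closure} of $(M,\ga)$.

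\begin{thm}[{\cite[Section 7.4]{KM10}}]\label{thm: KM}
Let $SHI(M,\ga)$ be the generalized eigenspace of $(\mu(R),\mu(\mathrm{pt}))$ on $I^\omega(Y)$ for the eigenvalues $(2g(R)-2,2)$. Its isomorphism class does not depend on the closure.
\end{thm}

Following \cite{KM10,LY20}, we have $I^\sharp(Y)\cong SHI(Y(1),\delta)$, where $\delta$ is one circle on the boundary sphere. By definition, $KHI(Y,K)$ is $SHI$ of $Y(K)$ with two oppositely oriented meridians as sutures.

A \textbf{product $1$-handle} is a thickened band $Q\times[-1,1]$ attached at two points of $\ga$, so that a copy of $Q$ is added to each of $R_\pm(\ga)$. A closure of the new manifold is also a closure of $(M,\ga)$, since $Q$ can be counted as part of the auxiliary surface. Hence $SHI$ is unchanged. The inverse operation is decomposition along a \textbf{product disk}, that is, a properly embedded disk meeting the suture in two points. One cuts along the disk and reconnects the suture by a chord across each of its two copies.

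\section{Tangles and Heegaard diagrams}\label{sec: main}

\subsection{The sutured handlebody}\label{subsec: handlebody}

\begin{defn}\label{defn: tangle}
A \textbf{vertical arc} in $(M,\ga)$ is a properly embedded arc from $R_+(\ga)$ to $R_-(\ga)$. For a disjoint union $T$ of vertical arcs, put $M_T=M\setminus N(T)$, and let $\ga_T$ consist of $\ga$ and a meridian of each arc. Then $(M_T,\ga_T)$ is again balanced.
\end{defn}

The handlebody in Theorem \ref{thm: main} is the one from \cite[Section 3.1]{LY20}.

\begin{cons}\label{cons: handlebody}
Suppose $(\Sigma,\al,\be,z,w)$ is a doubly-pointed Heegaard diagram for $(Y,K)$ of genus $g-1$. Add a tube to $\Sigma$ with feet at $z$ and $w$. Let $\be_g$ be the meridian of this tube. Let $\al_g$ run once over the tube and return along an arc that misses $\al$. This is a genus $g$ Heegaard diagram for $Y$. Deleting $\be_g$ leaves a diagram for $Y(K)$, in which $\be_g$ is a meridian of $K$.

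Let $H$ be the handlebody determined by $\al_1,\dots,\al_g$. Attaching $2$-handles to $H$ along $\be_1,\dots,\be_g$ gives $Y(1)$; let $\theta_1,\dots,\theta_g$ be their co-cores. Choose a circle $\delta\subset\partial Y(1)$ that separates the two endpoints of every $\theta_i$. With $T=\theta_1\cup\dots\cup\theta_g$, set
\[
(H,\ga)=(Y(1)_T,\delta_T),\qquad\text{so that}\qquad \ga=\be_1\cup\dots\cup\be_g\cup\delta.
\]
\end{cons}

\subsection{Sutures on arc complements}\label{subsec: sutures}

In this subsection we apply Floer's triangle twice, each time to an arc whose endpoints lie on the suture.

\begin{cons}\label{cons: Gamma}
Suppose $(M,\ga)$ is balanced and $a\subset M$ is a properly embedded arc with $\partial a\subset\ga$. Put $M_a=M\setminus N(a)$, and call the annulus $C\subset\partial M_a$ surrounding $a$ the \textbf{tube}. The remaining part of $\ga$ has two loose ends on each boundary circle of $C$. Join them by two disjoint arcs running from one boundary circle to the other, respecting the orientation of $\ga$. This adds one band to each of $R_\pm(\ga)$, so the result is balanced.

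Up to isotopy, any two such sutures differ by a power of the Dehn twist $\tau$ along the core of $C$. Fix one of them, call it $\Ga_0$, and put
\[
\Ga_n=\tau^n(\Ga_0),\qquad f(n)=\dim SHI(M_a,\Ga_n).
\]
Finally, let $(M',\ga')$ be obtained from $(M,\ga)$ by attaching a product $1$-handle at $\partial a$. Let $J\subset M'$ be the knot formed by $a$ and the core of this handle.
\end{cons}

\begin{lem}\label{lem: surgery}
For a suitable framing of $J$ and a suitable direction of the twist $\tau$, the $n$-surgery on $J$ turns $(M',\ga')$ into $(M_a,\Ga_n)$ for every $n\in\Z$.
\end{lem}

\begin{proof}
The neighborhood of $a$ and the handle together form a solid torus $V$ with core $J$. Its boundary is the union of $C$ and the annulus $C'=V\cap\partial M'$, and the cores of both annuli are meridians of $J$. After an integral surgery, these cores are longitudes of the new solid torus, which is therefore a product region between $C$ and $C'$. So the surgered manifold is $M_a$ with a collar attached along $C$, and the two arcs of $\ga'\cap C'$ project to two arcs running across $C$.

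Each of these arcs, together with its projection, bounds a meridian disk of the new solid torus. The two thus form the framing curve of the surgery. Raising the framing by one consequently changes the projected arcs by one Dehn twist along the core of $C$.
\end{proof}

Fix any closure $(Y,R,\omega)$ of $(M',\ga')$. It is also a closure of $(M,\ga)$, and by Lemma \ref{lem: surgery} the surgery on $J$ gives a closure $(Y_n,R,\omega)$ of $(M_a,\Ga_n)$. The maps in Theorem \ref{thm: Floer} commute with $\mu(R)$ and $\mu(\mathrm{pt})$. Passing to generalized eigenspaces, we obtain an exact triangle
\[
SHI(M,\ga)\xrightarrow{G_n}SHI(M_a,\Ga_n)\to SHI(M_a,\Ga_{n+1})\to SHI(M,\ga),
\]
in which $G_n$ is a restriction of $I(W_n,\nu)$ for some $\nu$. Counting dimensions gives
\begin{equation}\label{eq: difference}
f(n+1)-f(n)=\dim SHI(M,\ga)-2\operatorname{rank}G_n.
\end{equation}
In particular,
\begin{equation}\label{eq: first bound}
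|f(n+1)-f(n)|\le\dim SHI(M,\ga).
\end{equation}

For the second estimate, label six points $1,\dots,6$ in cyclic order on the boundary of a square, and consider the three systems of chords in Figure \ref{fig: patterns}:
\[
P_1=\{14,23,56\},\qquad P_2=\{25,34,61\},\qquad P_3=\{36,45,12\}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \x/\n in {0/1,3.8/2,7.6/3}{
\begin{scope}[xshift=\x cm]
\draw[gray] (-1,-1) rectangle (1,1);
\node[left] at (-1,0) {$1$};
\node[above] at (-.45,1) {$2$};
\node[above] at (.45,1) {$3$};
\node[right] at (1,0) {$4$};
\node[below] at (.45,-1) {$5$};
\node[below] at (-.45,-1) {$6$};
\node at (0,-1.8) {$P_{\n}$};
\end{scope}}
\draw[thick] (-1,0)--(1,0);
\draw[thick] (-.45,1) arc (180:360:.45);
\draw[thick] (-.45,-1) arc (180:0:.45);
\draw[dashed] (0,.55)--(0,-.55);
\node[right] at (0,.27) {$\eta$};
\begin{scope}[xshift=3.8cm]
\draw[thick] (-.45,1) to[out=-90,in=90] (.45,-1);
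\draw[thick] (.45,1) to[out=-90,in=180] (1,0);
\draw[thick] (-.45,-1) to[out=90,in=0] (-1,0);
\end{scope}
\begin{scope}[xshift=7.6cm]
\draw[thick] (.45,1) to[out=-90,in=90] (-.45,-1);
\draw[thick] (1,0) to[out=180,in=90] (.45,-1);
\draw[thick] (-1,0) to[out=0,in=-90] (-.45,1);
\end{scope}
\end{tikzpicture}
\caption{The three systems of chords, and the arc $\eta$.}\label{fig: patterns}
\end{figure}

Suppose $\ell$ is an arc running across the tube $C$, with one end in $R_+(\ga)$ and the other in $R_-(\ga)$. Cutting $C$ along $\ell$ gives a square whose left and right sides are copies of $\ell$. The loose ends of $\ga$ are the points $2,3$ on the top and $5,6$ on the bottom, and the midpoint of $\ell$ gives the points $1$ and $4$. Let $\ga_i^\ell\subset\partial M_a$ be the result of completing $\ga$ by $P_i$. By the condition on $\ell$, the signs of the six boundary intervals alternate, so each $\ga_i^\ell$ is a suture.

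\begin{lem}\label{lem: square}
In this situation, the following hold.
\begin{enumerate}[(1)]
\item We have $\{\ga_2^\ell,\ga_3^\ell\}=\{\Ga_n,\Ga_{n+1}\}$ for some $n$. Every $n$ occurs for some $\ell$ with the given endpoints.
\item We have $(M_a,\ga_1^\ell)\cong(M_T,\ga_T)$, where $T$ is the vertical arc obtained by pushing each endpoint of $a$ off $\ga$, toward the corresponding end of $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Since the points $1$ and $4$ are identified in $C$, each of $P_2$ and $P_3$ becomes a pair of arcs joining $2$ to $5$ and $3$ to $6$. The arc from $2$ to $5$ misses $\ell$ in the first case and crosses it once in the second. So the two sutures differ by one Dehn twist. Replacing $\ell$ by $\tau^k(\ell)$ shifts $n$ by $k$. This proves (1).

In $P_1$, the chord $14$ closes up to a meridian of $a$. The chords $23$ and $56$ lead $\ga$ around the two ends of the tube, on the sides away from $\ell$. This proves (2).
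\end{proof}

The next lemma also follows from the bypass exact triangle (\cite[Theorem 1.20]{BS22}, with a correction in \cite[Section 8]{LY25}). As there, the proof is a reduction to Floer's triangle.

\begin{lem}\label{lem: bypass}
Suppose $(X,\ga_1)$, $(X,\ga_2)$ and $(X,\ga_3)$ are balanced sutured manifolds whose sutures agree outside a square $D\subset\partial X$, and $\ga_i\cap D=P_i$. Then
\[
|\dim SHI(X,\ga_2)-\dim SHI(X,\ga_3)|\le\dim SHI(X,\ga_1).
\]
\end{lem}

\begin{proof}
Let $\eta\subset D$ be the arc in Figure \ref{fig: patterns}. Push its interior into $X$ to get a properly embedded arc $b$ with endpoints on $\ga_1$, and apply Construction \ref{cons: Gamma} to $(X,\ga_1)$ and $b$. The disk between $\eta$ and $b$ gives a properly embedded disk $\Delta\subset X_b$. Its boundary consists of a subarc of $\eta$ and an arc $\ell$ running across the tube. Since $\eta$ crosses the chord $14$ once, the ends of $\ell$ lie in regions of opposite signs. Give $X_b$ the suture that has pattern $P_i$ in the tube cut along $\ell$, where $i=2$ or $3$. By Lemma \ref{lem: square}(1), these are two consecutive sutures of Construction \ref{cons: Gamma}.

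Each of them meets $\partial\Delta$ once on $\eta$ and once on $\ell$, so $\Delta$ is a product disk. Cutting along $\Delta$ opens the tunnel into a groove and gives back $X$. The floor of the groove is the tube cut along $\ell$, and its walls are the two copies of $\Delta$. The chords on the walls connect the points $1$ and $4$ of the floor to the points $1$ and $4$ of $\partial D$. The other four points of the floor are already connected to the corresponding points of $\partial D$. Thus the decomposition gives $(X,\ga_i)$, and the lemma follows from \eqref{eq: first bound}.
\end{proof}

\subsection{Traces of large surgeries}\label{subsec: traces}

\begin{proof}[Proof of Proposition \ref{prop: vanishing}]
{\bf Step 1}. We find a $3$-manifold, independent of $n$, inside a blow-up of $W_n$.

Choose $q\ge1$ and a $2$-chain in $Y$ with boundary $qJ$. Capping it with $q$ copies of the core of the $2$-handle gives classes $\sigma_n\in H_2(W_n)$ with $\sigma_n^2=\sigma_0^2+q^2n$. Fix $n_0$ such that $s=\sigma_{n_0}^2\ge0$. Represent $\sigma_{n_0}$ by a connected embedded surface, and blow up $s$ points on it. The proper transform
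\[
S\subset W_{n_0}\# s\,\cp
\]
has trivial normal bundle. Join $S$ to the incoming end $Y$ by an arc. A regular neighborhood of the union of $Y$, the arc and $S$ is a cobordism from $Y$ to
\[
Y'=Y\#(S^1\times S).
\]
Let $d$ be the largest value of $\dim I^{\omega'}(Y')$ over all admissible $\omega'$. It is finite by (I1), because $H_1(Y';\Z_2)$ is finite.

For $n\ge n_0$, attach further $2$-handles along $n-n_0$ meridians of $J$, each with framing $-1$. Each new handle gives an exceptional sphere that has intersection number $\pm q$ with $S$, and blowing it down raises the framing of $J$ by one. The resulting cobordism is therefore
\[
\widehat W=W_n\# k\,\cp,\qquad k=s+n-n_0.
\]
Its ends are separated by $Y'$. All $k$ exceptional spheres $e_1,\dots,e_k$ have nonzero intersection number with $S$, so
\[
[S]=\sigma+u_1e_1+\dots+u_ke_k,\qquad \sigma\in H_2(W_n),\quad u_1\cdots u_k\ne0.
\]

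{\bf Step 2}. We compute the maps
\[
\Phi_j=I(\widehat W,\hat\nu;[S]^j),\qquad \hat\nu=\nu+e_1+\dots+e_k,
\]
for $j\le k$. Expand $[S]^j$ in $\sigma,e_1,\dots,e_k$. By the first identity in Theorem \ref{thm: blowup}, a monomial contributes nothing unless it contains every $e_i$. No monomial does so when $j<k$, and only $e_1\cdots e_k$ does so when $j=k$. The second identity, applied $k$ times, now gives
\begin{equation}\label{eq: Phi}
\Phi_0=\dots=\Phi_{k-1}=0,\qquad \Phi_k=\pm k!\,u_1\cdots u_k\,I(W_n,\nu).
\end{equation}

{\bf Step 3}. We show that $\Phi_k=0$ once $k\ge d$.

The manifold $Y'$ contains a parallel copy of a surface in $Y$ that meets $\nu$ an odd number of times. Hence $\omega'=\hat\nu\cap Y'$ is admissible. It also contains a parallel copy of $S$. By (I3), there are linear maps $\Psi'$ and $\Psi''$, independent of $j$, such that
\[
\Phi_j=\pm\Psi''\circ\mu(S)^j\circ\Psi'.
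\]
Here $\mu(S)$ acts on $I^{\omega'}(Y')$, which has dimension at most $d$. If $k\ge d$, then by the Cayley--Hamilton theorem $\mu(S)^k$ is a linear combination of lower powers of $\mu(S)$. So $\Phi_k$ is a linear combination of $\Phi_0,\dots,\Phi_{k-1}$, and \eqref{eq: Phi} gives $I(W_n,\nu)=0$. Thus we may take $n_1=n_0+d$.
\end{proof}

\subsection{The dimension inequalities}\label{subsec: inequalities}

To apply Proposition \ref{prop: vanishing}, we use the freedom in the gluing map $\varphi$. This is the only place where the homological hypothesis on the arc enters.

\begin{lem}\label{lem: closure}
In Construction \ref{cons: Gamma}, suppose $[a]=0\in H_1(M,\partial M;\Q)$. Then $(M',\ga')$ has a closure $(Y,R,\omega)$ with $[J]=0\in H_1(Y;\Q)$.
\end{lem}

\begin{proof}
Take an auxiliary surface for $M'$, and add to it the band $Q$ of the product handle. This gives an auxiliary surface $F$ for $M$. Write $F=F_0\cup F_1$, where $F_1$ is a one-holed torus disjoint from $Q$ and $F_0$ is connected. Put
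\[
B=\partial M\cup(F_0\times[-1,1])\subset\widetilde M.
\]
The excision isomorphism $H_1(M\cup B,B)\cong H_1(M,\partial M)$ sends $[J]$ to $[a]$. Hence $q[J]$ comes from $H_1(B)$ for some $q\ge1$.

The space $B$ is the union of the two sets $R_\pm(\ga)\cup(F_0\times[-1,1])$. Their intersection is connected, and they deformation retract to $R_\pm(\ga)\cup(F_0\times\{\pm1\})$. By the Mayer--Vietoris sequence,
\[
q[J]=x_++x_-\in H_1(\widetilde M)
\]
for some cycles $x_\pm\subset\bar R_\pm$ that miss $F_1\times\{\pm1\}$.

Choose a non-separating curve $c\subset F_1$. Its copies $c_\pm\subset\bar R_\pm$ are homologous in $\widetilde M$, so
\[
q[J]=y_+-y_-,\qquad\text{where}\quad y_+=c_++x_+,\quad y_-=c_--x_-.
\]
The class $y_\pm\in H_1(\bar R_\pm)$ is primitive, since it has intersection number $\pm1$ with a curve in $F_1\times\{\pm1\}$ dual to $c_\pm$. The mapping class group of a closed oriented surface acts transitively on primitive classes. We can therefore choose $\varphi$ with $\varphi_*(y_+)=y_-$, and isotope it so that $\varphi(t,1)=(t,-1)$. In the resulting closure, $q[J]=0$.
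\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: tangle}]
Every component of $R_\pm(\ga)$ has boundary, so we can slide the endpoints of $T$ to two distinct points of $\ga$. Apply Construction \ref{cons: Gamma} to the resulting arc $a$. Choose the arcs $\ell$ with ends on the sides of $\ga$ from which the endpoints of $T$ arrived. By Lemma \ref{lem: square}, each triple $\ga_T,\Ga_n,\Ga_{n+1}$ on $\partial M_a$ is of the form in Lemma \ref{lem: bypass}, with $\ga_T$ as $\ga_1$. Hence
\[
f(n+1)-f(n)\le\dim SHI(M_T,\ga_T)\qquad\text{for all }n.
\]
Now use the closure from Lemma \ref{lem: closure}. By Proposition \ref{prop: vanishing}, we have $G_n=0$ for large $n$, and then \eqref{eq: difference} gives
\[
f(n+1)-f(n)=\dim SHI(M,\ga).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Use the notation of Construction \ref{cons: handlebody}. Starting from $(M_0,\ga_0)=(Y(1),\delta)$, drill out the vertical arcs $\theta_g,\theta_{g-1},\dots,\theta_1$ in turn, and let $(M_i,\ga_i)$ be the result after $i$ steps. Then $M_1=Y(K)$, the suture $\ga_1=\be_g\cup\delta$ is a pair of oppositely oriented meridians, and $(M_g,\ga_g)=(H,\ga)$.

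The manifold $M_i$ is $H$ with $2$-handles attached along $\be_1,\dots,\be_{g-i}$. These curves are linearly independent in $H_1(H;\Q)$, because $Y$ is a rational homology sphere. Therefore
\[
H_1(M_i,\partial M_i;\Q)\cong H^2(M_i;\Q)=0.
\]
So Proposition \ref{prop: tangle} applies to $(-M_i,-\ga_i)$ and the next arc, and the numbers $\dim SHI(-M_i,-\ga_i)$ are nondecreasing in $i$. For $i=0$, $1$ and $g$, they are $\dim I^\sharp(-Y)$, $\dim KHI(-Y,K)$ and $\dim SHI(-H,-\ga)$.
\end{proof}

\section{Some remarks}\label{sec: remarks}

First, Proposition \ref{prop: tangle} also gives the two related inequalities in \cite{LY20}. If $K$ is a rationally null-homologous knot in any closed $3$-manifold $Y$, then applying it to the arc $K\cap Y(1)$ shows that $\dim I^\sharp(Y)\le\dim KHI(Y,K)$. If $T\cup T'$ is a union of vertical arcs and the arc $T$ vanishes in $H_1(M,\partial M;\Q)$, then $T$ also vanishes in
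\[
H_1(M,\partial M\cup T';\Q)\cong H_1(M_{T'},\partial M_{T'};\Q).
\]
Hence $\dim SHI(M_{T'},\ga_{T'})\le\dim SHI(M_{T\cup T'},\ga_{T\cup T'})$.

Second, the gradings that we have avoided carry information that our argument does not recover. For knots, they give a threshold for the vanishing of $G_n$ in terms of the Seifert genus, whereas ours involves the dimension $d$. They also give the decomposition of $I^\sharp$ in \cite[Section 4]{LY20}, and the extension of Proposition \ref{prop: tangle} in \cite{BLY20} to tangles whose total class vanishes. Theorem \ref{thm: main} needs none of these refinements.

\end{document}
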